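\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\gt}{\mathfrak}
\def\g{\gt g}\def\q{\gt q}\def\h{\gt h}\def\l{\gt l}\def\p{\gt p}
\def\u{\gt u}\def\v{\gt v}\def\s{\gt s}\def\r{\gt r}\def\z{\gt z}\def\t{\gt t}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\supp}{supp}

\title{Maximal reductive stabilisers of seaweed subgroups of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

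\begin{document}

\begin{abstract}
A seaweed subgroup $Q$ of a complex reductive group is quasi-reductive if some point of $\q^*$ has a reductive stabiliser. Up to conjugation, there is then a largest such stabiliser. Moreau and Yakimova found it for seaweeds in $GL_n$ and computed its Lie algebra for parabolic subgroups. Later work has covered seaweeds of the other classical types.

We treat all seaweeds in all reductive groups. Quasi-reductivity is read off the Dynkin diagram, and the maximal reductive stabiliser is the centraliser of an explicit element in an explicit Levi subgroup. We determine its Lie algebra and its component group, prove additivity on the group level, and answer two questions of Duflo. We also parametrise the coadjoint orbits of reductive type and decide which real seaweeds have orbits of compact type.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
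Let $Q$ be a connected complex algebraic group with Lie algebra $\q$, and assume that its centre consists of semisimple elements. A linear form $\xi\in\q^*$ is of {\it reductive type} if its coadjoint stabiliser $Q_\xi$ is reductive, and of {\it nilpotent type} if $\xi(\q_\xi)=0$. When forms of reductive type exist, $\q$ is called {\it quasi-reductive}. For a real group there are also the forms of {\it compact type}, whose stabilisers are compact modulo the centre. Duflo \cite{Du} builds the square integrable representations from them.

In a quasi-reductive Lie algebra, exactly one coadjoint orbit is of both reductive and nilpotent type \cite{DKT}. The stabiliser of a point of this orbit contains a conjugate of every reductive stabiliser. As in \cite{MY}, we call it a {\it maximal reductive stabiliser} (MRS) and write $M_*(\q)$ for its Lie algebra.

\subsection{Seaweed subalgebras}
If two parabolic subalgebras of a reductive Lie algebra $\g$ span $\g$, their intersection is called a {\it seaweed}. In types A and C all seaweeds are quasi-reductive, by a theorem of Panyushev \cite{P1}. The quasi-reductive parabolic subalgebras are listed in \cite{DKT} and \cite{BM}.

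Moreau and Yakimova \cite{MY} described the MRS of a seaweed in $\gt{gl}_n$ by its meander graph, and computed $M_*(\q)$ type by type for parabolic subalgebras. They left open whether their additivity theorem holds for the groups themselves. They also recorded two questions of Duflo, on the dimension of the centre of a MRS and on the number of its simple factors, and asked what happens over $\mathbb R$.

The classical types have since been studied with meander graphs. Panyushev and Yakimova introduced such graphs in types B, C and D, and considered the MRS in type C \cite{PY1,PY2}. For $SO_n(\mathbb C)$ and $SO(p,q)$, Djebali \cite{Dj} determined the quasi-reductive seaweeds, their MRS, and those with discrete series. Bouhani \cite{Bo} showed that in types A and C the cascade forms of Tauvel and Yu \cite{TY} meet the orbit of reductive and nilpotent type. Ammari \cite{Am} proved that a seaweed is quasi-reductive exactly when it has a generic stabiliser. For this he examined a list of exceptional seaweeds with \texttt{GAP}. As far as we know, the MRS of the non-parabolic exceptional seaweeds has not been described, and no formula valid in all types has been given.

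\subsection{Description of the paper}
A seaweed is determined by two sets $S,T$ of simple roots. Let $K$ be the largest subset of $S\cap T$ stable under the opposition involutions of $S$ and of $T$, and let $L$ be the corresponding Levi subgroup. Remove from the Kostant cascades of $S$ and $T$ the roots of $L$. With the remaining sets $\cB_S$ and $\cB_T$, form
$$
F=\sum_{\beta\in\cB_S}e_{-\beta}+\sum_{\beta\in\cB_T}e_{\beta}.
$$
Our main result, Theorem~\ref{main}, says the following.
\begin{itemize}
\item The seaweed is quasi-reductive if and only if $K$ has no component of a certain simple shape (Definition~\ref{ends}). In general, these components count the codimension of a maximal torus in the stabiliser of a generic form.
\item In the quasi-reductive case, $F$ defines a form of reductive and nilpotent type, and {\it the MRS is the centraliser of $F$ in $L$}. Its simple factors are read off Table~\ref{tab}, apart from a possible factor $\mathrm G_2$ that comes from triality.
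\end{itemize}
Corollary~\ref{duflo} answers Duflo's questions. Theorem~\ref{pi0} gives the component group and Theorem~\ref{add} gives additivity for groups. In Section~\ref{S:orb} we identify the set of orbits of reductive type with the quotient of a vector space by a reflection group. We also extend Harish-Chandra's equal rank condition to all real seaweeds.

Section~\ref{S:pre} collects the known facts that we use. In Section~\ref{S:par} each half of $F$ is studied through an $\gt{sl}_2$-triple. Section~\ref{S:red} replaces the seaweed by a simpler group with Levi factor $L$, and Section~\ref{S:mrs} puts the two halves together. The proofs use neither the earlier classifications nor a computer.

Several ingredients come from elsewhere. For a parabolic subalgebra whose type is stable under opposition, $F$ is the element $u_\pi^-$ of \cite{BM,MY}. The orbits of the two opposition involutions are central to Joseph's work \cite{Jo}. The gradings and the enlarged nilradical of Section~\ref{S:par} are close to the cascade element and the optimal nilradicals studied in \cite{P2,P3}. The descent from $S\cap T$ to $K$ is modelled on B\'edard's algorithm as used by Lusztig \cite{Lu}. A grading element serves in \cite{Am} to detect nilpotent stabilisers.

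\section{Seaweed subalgebras and Kostant's cascade}\label{S:pre}

\subsection{}
Let $G$ be a connected reductive group over $\mathbb C$ with maximal torus $H$, root system $\Delta$ and simple roots $\Pi$. Let $\h_{\mathbb Q}\subset\h$ be the rational span of the cocharacters. Fix a non-degenerate invariant symmetric form $\kappa$ on $\g$ that is rational and positive definite on $\h_{\mathbb Q}$. We use it to identify $\h$ with $\h^*$. Root vectors are chosen so that $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. In a simply laced component all roots count as long. Simple roots are numbered as in Bourbaki. For an operator $a$ on $V$, we write $V^{a}$ and $V^{-a}$ for the eigenspaces with eigenvalues $1$ and $-1$.

To $X\subset\Pi$ we attach the root system $\Delta_X$, the Levi subgroup $L_X\supset H$, the algebra $\g_X=[\l_X,\l_X]$, and the Weyl group $W_X$ with longest element $w_X$. The opposition involution of $X$ is $\iota_X=-w_X$.

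Up to conjugation, a seaweed subgroup is the connected group $Q\supset H$ with roots $\Delta_S^+\cup\Delta_T^-$, where $S,T\subset\Pi$. We regard $S$ and $T$ as different labels even if the sets coincide. The parabolic subalgebra $\p_\pi$ corresponds to $(S,T)=(\Pi,\pi)$. Set $I=S\cap T$ and $w=w_Sw_T$.

The following is proved in \cite[Section 3]{DKT} and \cite[Section 2]{MY}.

\begin{thm}\label{dkt}
Let $\q$ be quasi-reductive.
\begin{itemize}
\item[({\sf i})] The orbits of reductive type are in bijection with the closed coadjoint orbits of a MRS.
\item[({\sf ii})] The Cartan subalgebras of the stabilisers of forms of reductive type are all conjugate under $Q$. For generic $\xi\in\q^*$, the stabiliser $\q_\xi$ is one of them.
\end{itemize}
\end{thm}

Let an algebraic group $M$ act linearly on $V$, and let $v\in V$. We need two standard facts on slices; see \cite[proof of Lemma 2.3]{MY}.
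\begin{itemize}
\item[(S1)] If $N$ is a subspace with $\gt m v+N=V$, then $M\times(v+N)\to V$ is dominant.
\item[(S2)] If $M_v$ is reductive, then for generic $v'\in V$ the algebra $\gt m_{v'}$ is conjugate to a subalgebra of $\gt m_v$.
\end{itemize}

We also use three results of Steinberg \cite[7.5, 8.1, 1.32]{St}. A semisimple automorphism of a connected reductive group preserves a Borel subgroup and a maximal torus in it. Its fixed point group is reductive, and is connected if the group is semisimple and simply connected. The centraliser of a diagram automorphism in the Weyl group acts on the fixed space of that automorphism as a reflection group.

\subsection{}
The {\it cascade} $\cE_X$ of $X\subset\Pi$ is defined recursively. It consists of the highest roots of the components of $X$ together with the cascade of the set of elements of $X$ orthogonal to these roots. The following properties can be found in \cite[Sections 1 and 2]{Ko}.
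\begin{itemize}
\item[(K1)] The roots in $\cE_X$ are pairwise strongly orthogonal, and $w_X$ is the product of the corresponding reflections. Each $\beta\in\cE_X$ is the highest root for its support $Y=\supp\beta$, and $\iota_X|_Y=\iota_Y$. Two supports are nested or orthogonal. If $\supp\beta'\subsetneq\supp\beta$, then $\beta$ is orthogonal to $\supp\beta'$.
\item[(K2)] The sets $\Gamma_\beta=\{\alpha\in\Delta^+_{\supp\beta}\mid\langle\alpha,\beta^\vee\rangle>0\}$ partition $\Delta_X^+$. A positive root $\alpha$ lies in $\Gamma_\beta\setminus\{\beta\}$ if and only if $\beta-\alpha$ is a positive root, and then $\langle\alpha,\beta^\vee\rangle=1$.
\item[(K3)] Let $B_X$ be the standard Borel subgroup of $L_X$, and set $A_X=\bigcap_{\beta\in\cE_X}\ker\beta\subset H$. The class of $\sum_{\beta\in\cE_X}e_{-\beta}$ in $\l_X/\gt b_X$ has an open $B_X$-orbit. Its stabiliser is the product of $A_X$ and a connected unipotent group.
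\end{itemize}

The span of $\cE_X$ is $E_X=\h^{-w_X}$. It consists of the $\iota_X$-invariant linear combinations of elements of $X$. The index of $\q$, that is, the minimum of $\dim\q_\xi$, equals $\dim\h+\dim E_S+\dim E_T-2\dim(E_S+E_T)$ by \cite{Jo}. Since $\h^w=(E_S\cap E_T)\oplus(E_S+E_T)^\perp$, this reads
\begin{equation}\label{index}
\ind\q=\dim\h^w .
\end{equation}

\subsection{}
We now introduce the objects in which the answer is expressed.

\begin{df}\label{ends}
The {\it core} $K$ of $\q$ is the largest subset of $I$ stable under $\iota_S$ and $\iota_T$. An {\it end} is a pair $(C,X)$, where $C$ is a connected component of $K$, $X\in\{S,T\}$, and $\iota_XC=C$. An end is
\begin{itemize}
\item {\it free} if the highest root of $C$ lies in $\cE_X$;
\item {\it defective} if $C$ is of type A, consists of long roots, and $\cE_X$ contains neither the highest root of $C$ nor an extreme vertex of $C$.
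\end{itemize}
The number of defective ends is denoted by $d(\q)$.
\end{df}

Set $L=L_K$ and $\cB_X=\cE_X\setminus\Delta_K$ for $X\in\{S,T\}$. By strong orthogonality we have two $\gt{sl}_2$-triples, possibly zero:
$$
(e_S,h_S,f_S)=\sum_{\beta\in\cB_S}(e_\beta,\beta^\vee,e_{-\beta}),\qquad
(e_T,h_T,f_T)=\sum_{\beta\in\cB_T}(e_{-\beta},-\beta^\vee,e_{\beta}).
$$
Let $Z_X$ be the centraliser of $(e_X,h_X,f_X)$ in $L$, and let $n_X=\exp(e_X)\exp(-f_X)\exp(e_X)$. Finally, set
$$
F=f_S+f_T,\qquad \gamma=\kappa(F,\cdot)|_\q,\qquad R=Z_S\cap Z_T .
$$
Clearly $R\subset Q_\gamma$ and $\gamma(\l)=0$.

\section{Some parabolic subalgebras}\label{S:par}

In this section we fix $X\in\{S,T\}$ and drop it from $e,h,f,n,Z,\cB$. We write the arguments for $X=S$. For $X=T$ one changes the signs of all roots.

\subsection{}
For $K\subset J\subset X$, let $P_J=P_J^X=L_J\ltimes U^X_J$ be the parabolic subgroup of $L_X$ with Levi factor $L_J$ that contains $B_X$. (For $X=T$ it contains the opposite Borel subgroup.) A bar denotes the projection to $L_J$ or to $\l_J$. Set
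$$
\Sigma_J=\{g\in P_J\mid gf-f\in\p_J\},\qquad\s_J=\Lie\Sigma_J .
$$
Modulo $\p_J$, the element $f$ equals the sum in (K3). Hence $[\p_J,f]+\p_J=\l_X$. Passing to orthogonal complements, we obtain
\begin{equation}\label{inj}
y\in\u_J,\quad [f,y]\in\u_J\quad\Longrightarrow\quad y=0 .
\end{equation}

\begin{lm}\label{sigma}
We have $\Sigma_J=\Sigma_J^\circ A_X$, and $\s_J\cong\p_J\cap w_X\p_J$ as $A_X$-modules.
\end{lm}
\begin{proof}
Let $M$ be the stabiliser in (K3). Then $P_J/M$ is an open orbit in $P_J\times_{B_X}(\l_X/\gt b_X)$. The natural map from this variety to $\l_X/\p_J$ has irreducible fibres, since they are affine bundles over $P_J/B_X$. The fibre over $f$ meets the open orbit in $\Sigma_J/M$, which is therefore connected. This proves the first claim.

The group $A_X$ fixes $f$ and commutes with a representative of $w_X$. As $\p_J+w_X\p_J=\l_X$, we get isomorphisms of $A_X$-modules
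$$
\p_J/\s_J\cong\l_X/\p_J\cong\l_X/w_X\p_J\cong\p_J/(\p_J\cap w_X\p_J).
$$
The second claim follows because $A_X$ is diagonalisable.
\end{proof}

\subsection{}
For the rest of the section $J=K$, and we drop this index too. We write $V(j)$ for the $j$-eigenspace of $h$ in $V$, and $y_j$ for the corresponding component of $y$.

Let $K_X\subset K$ be the union of the supports of the roots in $\cE_X\cap\Delta_K$. By (K1), $\cE_X\cap\Delta_K$ is the cascade of $K_X$, and $\g_{K_X}$ commutes with $e$ and $f$. The element $n$ acts on $\h$ as $w_Xw_{K_X}$, so it normalises $L$. It maps $\l(j)$ to $\l(-j)$, and $n^2=(-1)^j$ on $\l(j)$. Let $\v$ be the sum of the root spaces for $\Delta_K^+\setminus\Delta_{K_X}$. Then
\begin{equation}\label{ldec}
\l=\v\oplus\l_{K_X}\oplus n\v ,
\end{equation}
and the roots of $\u\oplus\v$ form the union of the $\Gamma_\beta$ with $\beta\in\cB$.

\begin{lm}\label{weights}
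\begin{itemize}
\item[({\sf i})] The eigenvalues of $h$ on $\l_X$ lie in $[-4,4]$.
\item[({\sf ii})] Every root $\alpha$ of $\v$ satisfies $-2\le\langle n\alpha,\alpha^\vee\rangle\le\alpha(h)\le0$.
\item[({\sf iii})] Let $\alpha\in K\setminus K_X$. Then $(\ad f)^2e_\alpha=0$. If $\alpha$ is long, then $\alpha(h)=\langle n\alpha,\alpha^\vee\rangle$.
\end{itemize}
\end{lm}
\begin{proof}
For $\alpha\in\Delta_X$ and $\beta\in\cB$, put $m_\beta=\langle\alpha,\beta^\vee\rangle$. Then $\alpha(h)=\sum m_\beta$ and $\alpha-n\alpha=\sum m_\beta\beta$. Therefore
\begin{equation}\label{bessel}
\sum|m_\beta|\le\sum m_\beta\langle\beta,\alpha^\vee\rangle=2-\langle n\alpha,\alpha^\vee\rangle\le4 ,
\end{equation}
which gives ({\sf i}). The first inequality is an equality if $\alpha$ is long and $\pm\alpha\notin\cB$.

A root $\alpha$ of $\v$ lies in $\Gamma_{\beta_0}\setminus\{\beta_0\}$ for a unique $\beta_0\in\cB$, and $m_{\beta_0}=1$. Hence $\alpha(h)\ge2-\sum|m_\beta|\ge\langle n\alpha,\alpha^\vee\rangle$.

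Suppose that $\alpha$ is moreover simple. For $\beta\ne\beta_0$, the difference $\beta-\alpha$ is not a root by (K2), so $m_\beta\le0$. Thus $\alpha(h)=2-\sum|m_\beta|$, which gives the formula in ({\sf iii}). The vector $\alpha-n\alpha$ lies in the span of $K$, while $\beta_0$ does not. So some other $m_\beta$ is non-zero, and $\alpha(h)\le0$. Since the roots in $K_X$ vanish on $h$, this completes ({\sf ii}).

Finally, $[f,e_\alpha]=[e_{-\beta_0},e_\alpha]$ and $[f,e_{-\beta_0}]=0$. Hence $(\ad f)^2e_\alpha=(\ad e_{-\beta_0})^2e_\alpha$. This vanishes, because $2\beta_0-\alpha$ exceeds the highest root $\beta_0$ of $\supp\beta_0$.
\end{proof}

\begin{prop}\label{half}
\begin{itemize}
\item[({\sf i})] We have $\s(j)=0$ for $j<0$, and $\s(0)=\Lie Z=\l(0)^n$.
\item[({\sf ii})] We have $Z=Z^\circ A_X$ and $\Sigma=Z\ltimes\exp\s({>}0)$.
\item[({\sf iii})] Let $y\in\s$, $a=\bar y$ and $c=\overline{[f,y]}$. Then
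$$
a\in\l(0)^n\oplus\l(1)\oplus\l(2),\qquad nc_0=-c_0,\qquad nc_{-1}=2a_1 .
$$
\end{itemize}
\end{prop}
\begin{proof}
({\sf i}) The space $\s$ is the kernel of the surjection $\ad f\colon\p\to\l_X/\p\cong\u^*$, which has degree $-2$. For $\beta\in\cB$, the involution $\alpha\mapsto\beta-\alpha$ of $\Gamma_\beta\setminus\{\beta\}$ exchanges the degrees $j$ and $2-j$. Consequently
\begin{align*}
\dim\s(j)&=\dim\l(j)+\dim\u(j)-\dim\u(2-j)\\
&=\dim\l(j)-\dim\v(j)+\dim\v(2-j)+(\delta_{j,2}-\delta_{j,0})|\cB| .
\end{align*}
By Lemma~\ref{weights}({\sf ii}) and \eqref{ldec}, we obtain $\s(j)=0$ for $j<0$, and
\begin{equation}\label{dims}
\dim\s(0)=\dim\v(0)+\dim\l_{K_X}-|\cB|=\dim\l(0)^n,\qquad\dim\s(1)=\dim\l(1).
\end{equation}

Since $\Lie Z\subset\s(0)\cap\l(0)^n$, it remains to bound $\dim Z$ from below. The algebra $\Lie Z$ contains $\l_{K_X}^n=\g_{K_X}+\h^n$, which has codimension $|\cB|$ in $\l_{K_X}$. Let $\alpha\in K\setminus K_X$ with $\alpha(h)=0$. By Lemma~\ref{weights}({\sf iii}), $e_\alpha$ lies in a sum of $\gt{sl}_2$-modules of dimensions $1$ and $3$. On their zero weight spaces $n$ acts by $1$ and $-1$, respectively. Hence $e_\alpha+ne_\alpha\in\Lie Z$, and here $n\alpha$ is a negative root.

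Grade $\l$ by the height of roots. The top components of the elements of $\Lie Z$ span a subalgebra of dimension $\dim Z$. It contains $\l_{K_X}^n$ and all $e_\alpha$ with $\alpha\in K$, $\alpha(h)=0$. As no root in $K$ is positive on $h$, it contains $\v(0)$ as well. So $\dim Z\ge\dim\s(0)$.

({\sf ii}) By ({\sf i}) and Lemma~\ref{sigma}, $\Sigma=Z^\circ A_X\exp\s({>}0)$. Now $A_X\subset Z\subset\Sigma$, and $Z\cap\exp\s({>}0)$ is trivial because $Z$ centralises $h$.

({\sf iii}) The claim on $a$ follows from ({\sf i}). The element $c_0$ is orthogonal to $\Lie Z=\l(0)^n$, so $nc_0=-c_0$.

By Lemma~\ref{weights}({\sf i}), a vector $v\in\l_X(-1)$ lies in a sum of $\gt{sl}_2$-modules of dimensions $2$ and $4$. In dimension $2$ we have $nv=[e,v]$ and $[f,[e,v]]=v$. In dimension $4$ we have $nv=-\frac12[e,v]$ and $[f,[e,v]]=4v$. In both cases
$$
\big[f,\tfrac12([e,v]+nv)\big]=v .
$$
For $v\in\l(-1)$ we have $[e,v]\in\u$ and $nv\in\l$. Thus $v\mapsto\frac12([e,v]+nv)$ embeds $\l(-1)$ in $\s(1)$, and it is onto by \eqref{dims}. Writing $y_1$ in this form gives $c_{-1}=v$ and $a_1=\frac12nv$.
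\end{proof}

\subsection{}
It remains to see how $h$ and $n$ act on the simple ideals of $\l$.

\begin{table}[ht]
\begin{tabular}{|c|l|l|c|}
\hline
 & $C$ & $C\cap K_X$ & $\g_C(0)^n$\\
\hline
(0) & any type (free end) & $C$ & $\g_C$\\
(1) & $\mathrm A_m$, short roots & $\varnothing$ & $\gt{so}_{m+1}$\\
(2) & $\mathrm A_m$, long roots & every second vertex, $k\ge0$ in all & $\gt{sp}_{2k}$\\
(3) & $\mathrm B_m$, $m\ge2$ & $\mathrm B_{m-1}$ & $\gt{so}_{2m}$\\
(4) & $\mathrm D_m$, $m\ge4$ & $\mathrm D_{m-1}$ & $\gt{so}_{2m-1}$\\
(5) & $\mathrm E_6$ & $\mathrm D_4$ & $\mathrm F_4$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{The ends $(C,X)$.}\label{tab}
\end{table}

\begin{lm}\label{local}
Let $C$ be a component of $K$.
\begin{itemize}
\item[({\sf i})] If $\iota_XC\ne C$, then $h$ acts trivially on $\g_C\oplus\g_{\iota_XC}$, and $n$ acts as an involution exchanging the summands.
\item[({\sf ii})] If $(C,X)$ is an end, then it is described by a row of Table~\ref{tab}. Outside row {\rm(2)}, $h$ acts trivially on $\g_C$. The space $\g_C(2)$ is a line if the end is defective, and is zero otherwise.
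\end{itemize}
\end{lm}
\begin{proof}
({\sf i}) Supports of cascade roots are connected and $\iota_X$-stable, so $C\cap K_X=\varnothing$. For $\alpha\in C$, the root $n\alpha$ is orthogonal to $\alpha$. Apply Lemma~\ref{weights}({\sf ii}).

({\sf ii}) Free ends are clear. For any other end, let $Y\supsetneq C$ be the smallest support of a root of $\cE_X$ that contains $C$. Then $C$ is connected, $\iota_Y$-stable, and contains a vertex not orthogonal to the highest root of $Y$. This is impossible for $Y$ of type A. In the numbering of $Y$, the remaining possibilities are as follows.
\begin{itemize}
\item $Y=\mathrm C_\ell$, $\ell\ge2$. Here $C=\{1,\dots,m\}$ with $m<\ell$, which is row (1).
\item $Y=\mathrm B_\ell$, $\ell\ge3$, or $Y=\mathrm D_\ell$, $\ell\ge4$. The next step of the cascade gives $\{1\}\cup\{3,\dots,\ell\}$. Either $C$ is of type A and falls in row (2), or $C=\{2,\dots,\ell\}$ falls in row (3) or (4).
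\item $Y=\mathrm G_2$. Here $C=\{2\}$, row (2).
\item $Y=\mathrm F_4$. Here $C=\{1\}$ or $\{1,2\}$, row (2), or $C=\{1,2,3\}$, row (3).
\item $Y=\mathrm E_6$. Here $C=\{2\}$ or $\{2,4\}$, row (2), or $C=\{2,3,4,5\}$, row (4).
\item $Y=\mathrm E_7$ or $\mathrm E_8$. The supports are the vertices $2,3,5,7$ and the subdiagrams $\mathrm D_4$, $\mathrm D_6$, $\mathrm E_7$, $Y$. Every $C$ of type A falls in row (2). The other subsets are $\{1,\dots,5\}\subset\mathrm E_7$ and $\{2,\dots,8\}\subset\mathrm E_8$, row (4), and $\{1,\dots,6\}\subset\mathrm E_7$, row (5).
\end{itemize}
Colour $C\cap K_X$ black and the rest of $C$ white. In each case $\iota_X$ fixes every white vertex $\alpha$, so $n\alpha=-w_{K_X}\alpha$.

In row (1), $\alpha$ is half the difference of two roots of $\cB$, so $\alpha(h)=0$. In rows (3)--(5), $n\alpha$ is orthogonal to $\alpha$, so again $\alpha(h)=0$. In these four rows $n$ is thus an involution of $\g_C$. It is trivial on $\g_{C\cap K_X}$ and makes the other positive roots negative. Its Satake diagram is our coloured diagram without arrows, of type AI, BII, DII or EIV. This gives the last column.

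In row (2), Lemma~\ref{weights}({\sf iii}) gives $\alpha(h)=j-2$, where $j$ is the number of black neighbours of the white vertex $\alpha$. Hence $\g_C(2)\ne0$ exactly when the extreme vertices are white, and then $\g_C(2)$ is the lowest root space. The derived algebra of $\g_C(0)$ is $\gt{sl}_{2k}$, and $n$ acts on it with Satake diagram AII. On the centre of $\g_C(0)$ it acts by $-1$, since $\h^n\cap\g_C$ is spanned by the black coroots. So $\g_C(0)^n=\gt{sp}_{2k}$.
\end{proof}

\section{Reduction to the core}\label{S:red}

\subsection{}
For $K\subset J\subset I$, consider the fibre product
$$
Q_J=\{(g_S,g_T)\in P_J^S\times P_J^T\mid\bar g_S=\bar g_T\}.
$$
It contains $L_J$ diagonally. The groups $U_I^S$ and $U_I^T$ commute, because the sum of a root of one and a root of the other has coefficients of both signs. Hence $Q_I\cong Q$.

Define $\gamma\in\q_J^*$ by $\gamma(y_S,y_T)=\kappa(f_S,y_S)+\kappa(f_T,y_T)$. For $J=I$ this is our original form. Evaluating on $\u_J^S$, $\u_J^T$ and $\l_J$, we see that $(g_S,g_T)\in Q_J$ fixes $\gamma$ if and only if
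\begin{equation}\label{stab}
c_X:=g_Xf_X-f_X\in\p_J^X\ \text{ for }X=S,T,\qquad\text{and}\qquad\bar c_S+\bar c_T=0 .
\end{equation}

\begin{lm}\label{reduce}
There is an injective homomorphism of algebraic groups $Q_\gamma\to(Q_K)_\gamma$ that is the identity on $R$. Its differential commutes with $\ad x$ for every $x\in\h$ such that $[x,f_S]=-2f_S$ and $[x,f_T]=-2f_T$.
\end{lm}
\begin{proof}
The operations $J\mapsto J\cap\iota_SJ$ and $J\mapsto J\cap\iota_TJ$, applied in turn, lead from $I$ to $K$. By symmetry, it is enough to construct such a map $(Q_J)_\gamma\to(Q_{J'})_\gamma$ for $J'=J\cap\iota_SJ$.

Take a cocharacter $\mu$ that is negative on $J\setminus J'$ and zero on the other simple roots. Set $\nu=\mu+w_S\mu$. Then $\nu$ takes values in $A_S$, so it fixes $f_S$. It agrees with $\mu$ on $J$ and is non-negative on $\iota_SJ$. The roots of $\p^S_J\cap w_S\p^S_J$ are $\Delta^+_{\iota_SJ}\cup\Delta_J^-$, and $\nu$ is non-negative on them. By Lemma~\ref{sigma}, the limit
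$$
g_S'=\lim_{t\to0}\nu(t)g_S\nu(t)^{-1}
$$
exists for every $(g_S,g_T)\in(Q_J)_\gamma$. It lies in $L_{J'}U_J^S\subset P^S_{J'}$. Moreover,
$$
c_S':=g_S'f_S-f_S=\lim_{t\to0}\nu(t)c_S\in\l_{J'}\oplus\u_J^S .
$$

In particular, $\bar g_T=\bar g_S$ and $\bar c_T=-\bar c_S$ have limits under $\nu$. The elements of $L_J$ that have a limit form the parabolic subgroup with Levi factor $L_{J'}$ containing the negative roots. Therefore $g_T\in P^T_{J'}$ and $c_T\in\p^T_{J'}$. Their projections to $L_{J'}$ and $\l_{J'}$ are the limits, and so coincide with the projections of $g'_S$ and $-c'_S$. By \eqref{stab}, $(g_S,g_T)\mapsto(g_S',g_T)$ is a homomorphism to $(Q_{J'})_\gamma$.

This map is the identity on $R\subset L_{J'}$. Its differential replaces $y_S$ by its component of $\nu$-weight zero, and so commutes with $\ad x$. An element of the kernel has $g_T=1$, whence $g_S\in U_J^S$ and $c_S\in\u_J^S$. Thus the kernel is unipotent, and its Lie algebra is zero by \eqref{inj}.
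\end{proof}

\subsection{}
The involutions $\iota_S$ and $\iota_T$ permute the components of $K$. Like any finite orbit of two involutions, an orbit $\cC$ of components is either a cycle without ends or a path with exactly two ends. We call $\cC$ a {\it chain} if it has a free end. We call it a {\it triality orbit} if it consists of one component of type $\mathrm D_4$, on which $\iota_S$ and $\iota_T$ are different transpositions.

\begin{lm}\label{chains}
Every orbit is a chain or a triality orbit.
\end{lm}
\begin{proof}
We may assume that the Dynkin diagram is connected. Suppose that $\cC$ has no free end. If the diagram is not of type A, let $o$ be its trivalent vertex or a chosen endpoint of its multiple edge. In type A, let $o$ be any vertex. For each end $(C,X)$ of $\cC$, the component of $X$ containing $C$ is not of type A, by the proof of Lemma~\ref{local}. So this component contains $o$, and $\iota_Xo=o$.

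Contract each component of $K$ to a point. In the resulting tree let $[a,b]$ be the path from $a$ to $b$, viewed as a sum of edges modulo $2$. For $X=S,T$ set
$$
z_X=\sum_{\{C,\iota_XC\}\subset\cC,\ \iota_XC\ne C}[C,\iota_XC]\ +\sum_{C\in\cC,\ \iota_XC=C}[C,o].
$$
This is an $\iota_X$-stable set of edges of the diagram of $X$, none of which lies inside $K$. Its boundary is $\sum_{C\in\cC}C+|\cC|\,o$, which does not depend on $X$. A tree has no cycles, so $z_S=z_T$.

The endpoints of these edges therefore form a subset of $I$ stable under both involutions, that is, a subset of $K$. This forces $z_S=0$. So the boundary vanishes, which means that $\cC=\{C\}$ and $o\in C$.

Now $(C,S)$ and $(C,T)$ are both ends. The subdiagram $\mathrm D_4$ centred at $o$, or the multiple edge, lies in $I$ and is stable under both involutions. Hence $C$ is not of type A. Let $Y_S$ and $Y_T$ be the supports attached to the two ends in the proof of Lemma~\ref{local}. They differ, since otherwise they would lie in $K$.

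By the list in that proof, a subset $C\subset\Pi$ not of type A determines $Y$, with one exception. In type E, for $C=\{2,3,4,5\}$, the set $Y$ may be $\{1,\dots,5\}$, $\{2,\dots,6\}$ or $\{1,\dots,6\}$. These three sets induce the three different transpositions of $C$.
\end{proof}

\section{Maximal reductive stabilisers}\label{S:mrs}

\subsection{}
Let $\z$ be the centre of $\l$, and set $\g_\cC=\bigoplus_{C\in\cC}\g_C$. The decomposition $\l=\z\oplus\bigoplus_\cC\g_\cC$ is preserved by $n_S$ and $n_T$. We examine its summands in turn.

\smallskip
{\it The centre.} On $\z$ the element $n_X$ acts as $w_X$. The support of a vector in $E_S\cap E_T$ lies in $I$ and is stable under both involutions. Such a vector lies in the span of $K$, which is orthogonal to $\z$. Hence $\z^{-n_S}\cap\z^{-n_T}=0$. The dimension of $\z^{-n_X}$ is the number of $\iota_X$-orbits in $X\setminus K$. So $\z_0:=\z^{n_S}\cap\z^{n_T}$ satisfies
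\begin{equation}\label{z0}
\dim\z_0=\rk\g-|K|-|(S\setminus K)/\iota_S|-|(T\setminus K)/\iota_T| .
\end{equation}

{\it A triality orbit.} Both ends are in row (4), so $h_S$ and $h_T$ act trivially on $\g_\cC=\gt{so}_8$. The involutions $n_S$ and $n_T$ have fixed algebras isomorphic to $\gt{so}_7$, and their outer classes $\iota_S,\iota_T$ differ. In the $8$-dimensional module where the first $\gt{so}_7$ is the stabiliser of a non-isotropic vector, the second therefore acts by the spin representation. The stabiliser of a non-isotropic spinor is $\mathrm G_2$. So the two algebras intersect in a subalgebra $\r_\cC$ of type $\mathrm G_2$. Their sum has dimension $21+21-14=28$, whence $\g_\cC^{-n_S}\cap\g_\cC^{-n_T}=0$.

\smallskip
{\it A chain.} Choose a free end, and call the other end $(C,X)$ the {\it head}. Let $X'$ be the other label. Number the components $C=C_1,\dots,C_p$ along the path, and identify consecutive algebras $\g_{C_i}$ by $n_{X'}$ and $n_X$ alternately. By Lemma~\ref{local}, the actions on $\g_\cC=\g_C^{\oplus p}$ are as follows.
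\begin{itemize}
\item The element $n_{X'}$ exchanges the summands $1$ and $2$, $3$ and $4$, and so on.
\item The element $n_X$ preserves the first summand and exchanges $2$ and $3$, $4$ and $5$, and so on.
\item The element belonging to the free end fixes the last summand pointwise.
\item The element $h_{X'}$ acts trivially, and $h_X$ acts only on the first summand.
\end{itemize}
Let $\diag\colon\g_C\to\g_\cC$ be the diagonal embedding. Grade $\g_C$ by $h_X$, and set $\r_\cC=\diag\g_C(0)^{n_X}$. This is the algebra attached to the head in Table~\ref{tab}.

\begin{lm}\label{glue}
Set $\sigma=n_Sn_T$.
\begin{itemize}
\item[({\sf i})] The group $R$ is reductive, and $\r=\z_0\oplus\bigoplus_\cC\r_\cC$.
\item[({\sf ii})] Let $c\in\l$. Suppose that, for $X=S,T$, the element $c+n_Xc$ lies in the sum of the $\g_C$ over the heads $(C,X)$. Then $c=0$. In particular, $\h^{n_S}+\h^{n_T}=\h$.
\item[({\sf iii})] The algebra $\l^\sigma$ is the direct sum of $\r$ and a central subalgebra of dimension $d(\q)$. Its Cartan subalgebras are $L$-conjugate to $\h^w$. Hence $\rk\r=\ind\q-d(\q)$.
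\end{itemize}
\end{lm}
\begin{proof}
Part ({\sf i}) follows from Proposition~\ref{half}({\sf i}) and the description above.

({\sf ii}) For $\z$ and for triality orbits this has just been shown. On a chain, consecutive components of $c$ are opposite, and the last one equals its own negative. So all of them vanish. In particular $\h^{-n_S}\cap\h^{-n_T}=0$, and we pass to orthogonal complements.

({\sf iii}) Let $\sigma y=y$, that is, $n_Ty=n_S^{-1}y$. On $\z$ and on a triality orbit, both $n_X$ are involutions and both negate $y-n_Sy$. There we get $y=n_Sy=n_Ty$. On a chain, compare the components of $n_Ty$ and $n_S^{-1}y$, beginning with the last. This gives $\g_\cC^\sigma=\diag\g_C^{n_X}$. Since $n_X^2=(-1)^j$ in degree $j$,
$$
\g_C^{n_X}=\g_C(0)^{n_X}\oplus(1+n_X)\g_C(2).
$$
The last summand is non-zero only for a defective head. It is then a line, on which $\g_C(0)^{n_X}=\gt{sp}_{2k}$ acts trivially. Every defective end is a head by Lemma~\ref{chains}, so the first claim follows.

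A power of $\sigma$ lies in $H$, so $\sigma$ is semisimple. Its image in the Weyl group lies in $W_Kw$. By Steinberg's theorem, an $L$-conjugate $\sigma'$ of $\sigma$ normalises $H$ and preserves $K$. As $wK=K$, it acts on $\h$ as $w$. The space $\h^w$ contains the half-sum $\rho_K^\vee$ of the positive coroots of $L$, which is regular in $\l$. So $\h^w$ is a Cartan subalgebra of $\l^{\sigma'}$. Now apply \eqref{index}.
\end{proof}

Define $x\in\h_{\mathbb Q}$ by its components. On a chain with head $(C,X)$, take the image under $\diag$ of the $\g_C$-component of $h_X$. On a triality orbit, take zero. On $\z$, take a rational vector congruent to the $\z$-component of $h_X$ modulo $\z^{n_X}$ for both $X$. Such a vector exists because $\z^{n_S}+\z^{n_T}=\z$.

By construction $x-h_X\in\h^{n_X}$, so $[x,f_X]=-2f_X$ for $X=S,T$. We denote the eigenspaces of $\ad x$ by $\q[j]$, $j\in\mathbb Q$. The form $\gamma$ vanishes on $\q[j]$ for $j\ne2$, so $\q_\gamma$ is graded.

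\begin{prop}\label{qgamma}
We have $\q_\gamma=\q_\gamma[0]\oplus\q_\gamma[2]$, where $\q_\gamma[0]=\r$ and $[\r,\q_\gamma[2]]=0$. If $d(\q)=0$, then $Q_\gamma=R$.
\end{prop}
\begin{proof}
By Lemma~\ref{reduce}, it suffices to prove the same statements for $Q_K$. Let $(y_S,y_T)\in(\q_K)_\gamma$. By \eqref{stab}, we may set
$$
a=\bar y_S=\bar y_T,\qquad c=\overline{[f_S,y_S]}=-\overline{[f_T,y_T]},
$$
and Proposition~\ref{half}({\sf iii}) applies to both $y_X$. In $\l$, the element $h_X$ acts non-trivially only on the heads $(C,X)$. So $c$ satisfies the hypothesis of Lemma~\ref{glue}({\sf ii}), and $c=0$. Therefore $a$ has no component of degree $1$ in either grading, and
$$
a\in\r\oplus\bigoplus_{\text{heads }(C,X)}\diag\g_C(2).
$$
If $a=0$, then $y_S=y_T=0$ by \eqref{inj}. Thus $(\q_K)_\gamma$ embeds in the displayed space, compatibly with brackets and with $\ad x$. The element $x$ acts by $0$ on $\r$ and by $2$ on the remaining lines, and these lines commute with $\r$. This proves the first assertion.

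Let $d(\q)=0$. Then $(Q_K)_\gamma^\circ=R^\circ$. Take $g\in(Q_K)_\gamma$, with image $\bar g\in L$. By Proposition~\ref{half}({\sf ii}),
$$
\bar g=z_S\exp(a_S)=z_T\exp(a_T),
$$
where $z_X\in Z_X$ and $a_X$ lies in the sum of the $\g_C(1)$ over the heads $(C,X)$. Put $b_X=\diag a_X$. The elements $a_S$, $b_S-a_S$ and $b_T$ involve different simple ideals of $\l$, so they commute. The last two belong to $\Lie Z_S$. Hence $r=\bar g\exp(-b_S-b_T)$ lies in $Z_S$. By symmetry it lies in $Z_T$, so $r\in R$.

The element $r^{-1}g\in(Q_K)_\gamma$ has the unipotent image $\exp(b_S+b_T)$ in $L$. It is therefore unipotent and lies in the identity component $R^\circ$. Thus $g\in R$.
\end{proof}

\begin{thm}\label{main}
Let $Q$ be a seaweed subgroup of a connected reductive group.
\begin{itemize}
\item[({\sf i})] For generic $\xi\in\q^*$, a maximal torus of $Q_\xi$ has codimension $d(\q)$.
\item[({\sf ii})] The algebra $\q$ is quasi-reductive if and only if it has no defective end.
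\item[({\sf iii})] If $\q$ is quasi-reductive, then $\gamma$ is of reductive and nilpotent type, and the maximal reductive stabiliser $Q_\gamma=R$ is the centraliser of $F$ in $L$. Moreover,
$$
M_*(\q)=\l^{\,n_Sn_T}=\z_0\oplus\bigoplus_\cC\r_\cC .
$$
Here $\r_\cC$ is of type $\mathrm G_2$ for a triality orbit. For a chain, it is the algebra attached to the head in Table~\ref{tab}.
\end{itemize}
\end{thm}
\begin{proof}
({\sf i}) By Lemma~\ref{glue}({\sf iii}), we must show that the torus has dimension $\rk\r$.

Let $N$ be an $R^\circ$-stable complement to $\q\gamma$ in $\q^*$. Then $N\cong\q_\gamma^*$, which is the sum of $\r^*$ and a trivial module by Proposition~\ref{qgamma}. A generic point of $\gamma+N$ is thus fixed by a maximal torus of $R$. By (S1), the dimension in question is at least $\rk\r$.

For the opposite bound, let $V\subset\q^*$ be the annihilator of $\q[{>}2]$. It contains $\gamma$. We have $\q\gamma+V=\q^*$, because $\q_\gamma\cap\q[{>}2]=0$. By (S1), we may take $\xi$ to be a generic point of $V$. Its component $\eta\in\q[2]^*$ is then generic too. Regard $\eta$ as a form on $\q$. Since $\q_\gamma[j]=0$ for $j<0$, semicontinuity gives $\q_\eta[j]=0$ for $j<0$. By (S2), applied to the centraliser of $x$ in $Q$ acting on $\q[2]^*$, the algebra $\q_\eta[0]$ is conjugate to a subalgebra of $\r$.

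Let $y\in\q_\xi$ have lowest component $y'\in\q[j]$. For $z\in\q[2-j]$ we get $\eta([y',z])=\xi([y,z])=0$, so $y'\in\q_\eta$. Thus $\q_\xi\subset\q[{\ge}0]$, and the projection to $\q[0]$ maps $\q_\xi$ into $\q_\eta[0]$. This projection comes from a homomorphism of groups with unipotent kernel, so it is injective on tori. Hence a torus of $Q_\xi$ has dimension at most $\rk\r$.

({\sf ii}), ({\sf iii}) If $\q$ is quasi-reductive, then $d(\q)=0$ by ({\sf i}) and Theorem~\ref{dkt}({\sf ii}). Conversely, let $d(\q)=0$. Then $Q_\gamma=R$ is reductive, and $\gamma(\r)=0$. The centraliser of $F$ in $L$ lies between $R$ and $Q_\gamma$, so it equals both. The formulas for $M_*(\q)$ come from Lemma~\ref{glue}.
\end{proof}

When there is no defective end, each $\r_\cC$ is simple unless it is $\gt{so}_2$ or $\gt{so}_4$. This answers Duflo's two questions from \cite[Section 7]{MY}.

\begin{cl}\label{duflo}
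Let $\q$ be quasi-reductive, and let $t$ be the number of orbits $\cC$. Let $t_2$ be the number of non-free ends of short type $\mathrm A_1$. Let $t_4$ be the number of non-free ends of short type $\mathrm A_3$ or of type $\mathrm B_2$. Then $M_*(\q)$ has $t-t_2+t_4$ simple factors, and its centre has dimension
$$
\rk\g-|K|-|(S\setminus K)/\iota_S|-|(T\setminus K)/\iota_T|+t_2 .
$$
\end{cl}

\subsection{}
We turn to the component group. Let $\mathsf X(H)$ be the character lattice of $H$. Let $\Lambda_X$ be the set of elements of $\mathbb Z\cE_X$ orthogonal to $K$, and set $\Lambda=\Lambda_S+\Lambda_T$.

\begin{thm}\label{pi0}
Let $\q$ be quasi-reductive. Then every connected component of $R$ meets $H$. The group $R/R^\circ$ is Abelian, and its character group is the torsion subgroup of $\mathsf X(H)/\Lambda$.
\end{thm}
\begin{proof}
Assume first that $[G,G]$ is simply connected. Then so is $L'=[L,L]$, and $(L')^\sigma$ is connected. This group contains $R\cap L'$ and has the same Lie algebra. So $R\cap L'$ is connected.

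Set $H'=H\cap L'$, and let $D_X$ be the image of $A_X$ in the torus $L/L'=H/H'$. The characters of this torus that are trivial on $D_X$ form the lattice $\Lambda_X$. By Proposition~\ref{half}, $Z_X=Z_X^\circ A_X$ and $\Lie Z_X\subset\z^{n_X}\oplus\l'$. Since $\z^{n_X}\subset\Lie A_X$, the image of $Z_X$ is also $D_X$. Thus $R$ maps into $D=D_S\cap D_T$.

Conversely, let $a_S\in A_S$ and $a_T\in A_T$ have the same image. By Lemma~\ref{glue}({\sf ii}), $H'$ is the product of the two tori $H'_X=\exp(\h'\cap\h^{n_X})\subset Z_X$. Hence $a_St_S=a_Tt_T$ for some $t_X\in H'_X$, and this element lies in $R\cap H$. So $R\cap H$ maps onto $D$.

It follows that $R=R^\circ(R\cap H)$ and $R/R^\circ\cong D/D^\circ$. The character group of $D$ is $(\mathsf X(H)\cap K^\perp)/\Lambda$. That of $D/D^\circ$ is its torsion subgroup $(\mathsf X(H)\cap\mathbb Q\Lambda)/\Lambda$, as claimed.

In general, choose a central isogeny $\tilde G\to G$ with $[\tilde G,\tilde G]$ simply connected. The group $\tilde R$ is the full preimage of $R$, and $\Lambda$ does not change. The character of $\tilde R/\tilde R^\circ$ given by $\chi\in\mathsf X(\tilde H)\cap\mathbb Q\Lambda$ descends to $R$ exactly when $\chi\in\mathsf X(H)$.
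\end{proof}

\begin{ex}\label{e8}
In type $\mathrm E_8$, take $S=\Pi\setminus\{\alpha_1\}$ and $T=\Pi\setminus\{\alpha_7\}$. The core consists of the triality orbit $\{\alpha_2,\dots,\alpha_5\}$ and of $\{\alpha_8\}$, whose ends are both free. By \eqref{z0}, $\dim\z_0=8-5-2-1=0$. In terms of fundamental weights, $\Lambda$ is generated by
$$
\varpi_7-\varpi_1,\qquad2\varpi_6-2\varpi_7-\varpi_1,\qquad\varpi_1+\varpi_6-2\varpi_7 .
$$
These form a basis of $\mathbb Z\varpi_1+\mathbb Z\varpi_6+\mathbb Z\varpi_7$. So the MRS is the connected group $\mathrm G_2\times SL_2$.
\end{ex}

\begin{ex}
In type $\mathrm F_4$, take $S=\Pi$ and $T=\{\alpha_1,\alpha_2,\alpha_3\}$. The head is in row (3), and $\Lambda=2\mathbb Z\varpi_4$. The MRS has Lie algebra $\gt{so}_6$ and two components, as found in \cite{MY}. For $S=\{\alpha_1,\alpha_2,\alpha_3\}$ and $T=\{\alpha_2,\alpha_4\}$, the end $(\{\alpha_2\},S)$ is defective. This seaweed is not quasi-reductive.
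\end{ex}

\subsection{}
Let $R_\pi$ denote the group $R$ of the parabolic subalgebra $\p_\pi\subset\g$. When $w_\Pi=-1$, the stability assumption below is automatic. In that case the corresponding statement for Lie algebras is the additivity theorem of \cite[Section 3]{MY}, and the statement for groups answers the question in \cite[Section 7]{MY}.

\begin{thm}[Additivity for groups]\label{add}
Let $\pi',\pi''\subset\Pi$ be $\iota_\Pi$-stable and orthogonal to each other, and let $\pi=\pi'\cup\pi''$. Then $\p_\pi$ is quasi-reductive if and only if $\p_{\pi'}$ and $\p_{\pi''}$ are. In that case
$$
R_\pi=R_{\pi'}R_{\pi''}\qquad\text{and}\qquad R_{\pi'}\cap R_{\pi''}=R_\varnothing=A_\Pi .
$$
\end{thm}
\begin{proof}
The three cores are $\pi$, $\pi'$ and $\pi''$. So $d(\p_\pi)=d(\p_{\pi'})+d(\p_{\pi''})$, which gives the first claim.

Write $F_\pi$ for the element $F$ of $\p_\pi$. Then $F_{\pi'}=F_\pi+f''$, where $f''\in\g_{\pi''}$ and $F_\pi$ is orthogonal to $\l_\pi$. An element of $L_{\pi'}$ that fixes the sum fixes both terms. By Theorem~\ref{main}, $R_{\pi'}\subset R_\pi$, and likewise $R_{\pi''}\subset R_\pi$.

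Since $\cB_T=\varnothing$, Proposition~\ref{half}({\sf ii}) gives $R_\pi=R_\pi^\circ A_\Pi$. The Lie algebra of $R_\pi$ is the sum of $\z_0\subset\Lie A_\Pi$ and two ideals, lying in $\g_{\pi'}$ and $\g_{\pi''}$. The first ideal commutes with $F_\pi$ and $f''$, so it lies in $\Lie R_{\pi'}$. Similarly, the second lies in $\Lie R_{\pi''}$. As $A_\Pi\subset R_{\pi''}$, we get $R_\pi=R_{\pi'}R_{\pi''}$.

The intersection lies in $L_{\pi'}\cap L_{\pi''}=H$. Every root of $\cE_\Pi$ occurs in $F_{\pi'}$ or in $F_{\pi''}$, so the intersection is $A_\Pi$.
\end{proof}

The product need not be direct. In type $\mathrm E_8$, for instance, $A_\Pi$ has order $16$.

\section{Orbits of reductive and of compact type}\label{S:orb}

\subsection{}
The element $w$ acts on $K$ as a diagram automorphism. So its centraliser $W_K^w$ in $W_K$ acts on $\h^w$ as a reflection group.

\begin{thm}\label{orbits}
Let $\q$ be quasi-reductive. Then $\q_\xi$ is conjugate to $\h^w$ for generic $\xi\in\q^*$. The coadjoint orbits of reductive type are in bijection with the points of $(\h^w)^*/W_K^w$, which is an affine space of dimension $\ind\q$.
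\end{thm}
\begin{proof}
Let $\t$ be a Cartan subalgebra of $\r$. It is $L$-conjugate to $\h^w$ by Lemma~\ref{glue}({\sf iii}). Theorem~\ref{dkt} gives the first claim, and a bijection of the orbits with $\t^*/N_R(\t)$.

Let $Y$ be the space of $\t$-invariant forms on $\q$ that vanish on $\t$. It contains $\gamma$ and has dimension $\dim Z_Q(\t)-\dim\t$. The stabiliser of $\gamma$ in $Z_Q(\t)$ has Lie algebra $\t$, so $Z_Q(\t)\gamma$ is the unique open orbit in $Y$. The normaliser $N_Q(\t)$ preserves this orbit, whence $N_Q(\t)=Z_Q(\t)N_R(\t)$. As $R\subset L\subset Q$, the groups $N_R(\t)$ and $N_L(\t)$ have the same image in $GL(\t)$.

Since $\rho_K^\vee\in\h^w$, we have $Z_L(\h^w)=H$. If $u\in W_K$ preserves $\h^w$, then $wuw^{-1}$ and $u$ agree on $\rho_K^\vee$ and so are equal. Thus $N_L(\h^w)/H=W_K^w$. The quotient is an affine space by Chevalley's theorem.
\end{proof}

\subsection{}
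Suppose now that $G$ and the two parabolic subgroups defining $Q$ are defined over $\mathbb R$. The centre of $Q$ is that of $L_{S\cup T}$. After passing to the adjoint group of this Levi subgroup, we may assume that $G$ is semisimple and $S\cup T=\Pi$. A real form $\xi$ on $\q$ is then of compact type when $Q(\mathbb R)_\xi$ is compact.

Choose $H\subset Q$ defined over $\mathbb R$. The system $\Pi$ is determined up to $W_I$. Complex conjugation acts on the cocharacters, and hence on $\h_{\mathbb Q}$, by an involution $\tau=u\epsilon$. Here $u$ lies in the Weyl group, and $\epsilon$ is the diagram automorphism given by the $*$-action of the Galois group. The latter does not depend on the choices. Since $\tau$ preserves both parabolic sets of roots, $\epsilon$ preserves $S$ and $T$, and $u\in W_I$. In particular, $\epsilon$ preserves $K$ and $\h^w$. A subtorus of $H$ is real and compact exactly when $\tau=-1$ on its cocharacters.

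\begin{thm}\label{real}
The real seaweed has a linear form of compact type if and only if $d(\q)=0$ and $\epsilon=-w_K$ on $\h^w$.
\end{thm}
\begin{proof}
Let $\xi$ be of compact type. Then $Q_\xi$ is reductive, so $d(\q)=0$. Choose $H$ to contain a real maximal torus of $Q_\xi$, with Lie algebra $\t$. By Theorems~\ref{dkt} and~\ref{orbits}, $\t$ is $Q$-conjugate to $\h^w$. Both lie in $\h$, so they are $W_I$-conjugate. Changing $\Pi$, we may assume that $\t=\h^w$.

Then $u\epsilon=-1$ on $\h^w$, so $u$ normalises $\h^w$. By the proof of Theorem~\ref{orbits}, it acts there as an element of $W_K^w$. This element sends $\rho_K^\vee$ to $-\rho_K^\vee$, so it is $w_K$.

Conversely, assume both conditions. Let $H$ be a maximally compact maximal torus of a real Levi subgroup of $Q$. No root in $\Delta_I$ is fixed by $\tau$, so we can choose $\Pi$ with $\tau\Delta_I^+=\Delta_I^-$. Then $\tau=w_I\epsilon$.

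Let $y\in\h^w_{\mathbb Q}$. Since $-\epsilon y=w_Ky$, the map $-\tau$ preserves the orbit $W_Iy$. It also preserves the $I$-dominant cone, so it fixes the $I$-dominant element of this orbit. Hence $\h^w_{\mathbb Q}$ is covered by the finitely many $W_I$-conjugates of $\h_{\mathbb Q}^{-\tau}$, and so lies in one of them. Therefore a conjugate $\t$ of $\h^w$ is the complexified Lie algebra of a compact torus of $Q(\mathbb R)$.

The vector space $(\q^*)^\t$ is defined over $\mathbb R$. By Theorem~\ref{orbits}, the forms $\xi$ with $\q_\xi=\t$ make up a non-empty Zariski open subset of it. This subset has a real point $\xi$. The group $Q(\mathbb R)_\xi$ has a compact identity component and finitely many components, so it is compact.
\end{proof}

For $Q=G$ the condition becomes $\epsilon=-w_\Pi$, which is the existence of a compact Cartan subgroup. The split form of the seaweed in Example~\ref{e8} satisfies the condition as well.

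\section{Conclusion}

The maximal reductive stabiliser of a seaweed is governed by its core. Its Lie algebra is the fixed point algebra of one automorphism of $\l$, and each orbit of components of $K$ contributes independently. This accounts for the link between additivity and inner Weyl involutions observed in \cite{MY}. If $w_\Pi=-1$, the core of $\p_\pi$ is $\pi$. Otherwise the core of a union need not be the union of the cores.

Two problems are left open here. Theorem~\ref{real} decides when forms of compact type exist, but we have not classified their real orbits or the representations attached to them. For a seaweed that is not quasi-reductive, Theorem~\ref{main} gives the dimensions of the toral and unipotent parts of the stabiliser of a generic form, but not a parametrisation of the generic orbits.

\end{document}
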